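\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{theoremn}{Theorem}
\newtheorem*{question}{Question}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Comm}{\operatorname{Comm}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\vcd}{\operatorname{vcd}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
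\newcommand{\cH}{\mathcal{H}}

\begin{document}

\begin{abstract}
Let $\Gamma_{n,s}$ be the group of self-homotopy equivalences of a graph of rank $n$ with $s$ marked points, so that $\Gamma_{n,0}=\Out(F_n)$ and $\Gamma_{n,1}=\Aut(F_n)$. For $n\geq 4$ we show that, in any finite index subgroup of $\Gamma_{n,s}$, a commensurated subgroup of infinite index and of type $\FP_{2n-3+s}$ over a field is commensurable with the kernel of a map forgetting marked points. The same holds in $\Gamma_{3,s}$ itself. In particular a commensurated subgroup of $\Out(F_n)$ of type $\FP_{2n-3}$ is finite or has finite index. We deduce that for $n\geq 3$ the abstract commensurator of $\Gamma_{n,s}$ is $\Gamma_{n,s}\rtimes S_s$.
\end{abstract}

\title{Commensurated subgroups of finite type in $\Out(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section*{Introduction}

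The moduli space of graphs of rank $n$ is the quotient of Outer space by the group $\Out(F_n)$. In \cite{CV} \textit{M. Culler} and \textit{K. Vogtmann} proved that Outer space is contractible and retracts onto a cocompact spine of dimension $2n-3$. A fibration of a finite cover of the moduli space, with aspherical base and compact aspherical fiber, gives a normal subgroup of type $\FP_\infty$ in a finite index subgroup of $\Out(F_n)$. On a large scale the role of the fiber is played more generally by a \textit{commensurated} subgroup, that is, a subgroup commensurable with all of its conjugates. For higher rank arithmetic groups the description of such subgroups is the Margulis--Zimmer problem, see \cite{SW}. We address its finite type form for automorphism groups of free groups.

\begin{question}
Which subgroups of type $\FP_\infty$ are normal, or commensurated, in a finite index subgroup of $\Out(F_n)$ or of $\Aut(F_n)$?
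\end{question}

Without a finiteness hypothesis no classification can be expected: \textit{F. Dahmani}, \textit{V. Guirardel} and \textit{D. Osin} showed that $\Out(F_n)$ is SQ-universal and has free normal subgroups \cite{DGO}. Finite generation still allows many examples. The Torelli group is finitely generated by a theorem of \textit{W. Magnus}, and so is each term of the Johnson filtration when $n$ is large, by work of \textit{M. Ershov} and \textit{S. He} \cite{EH} and of \textit{T. Church}, \textit{M. Ershov} and \textit{A. Putman} \cite{CEP}.

The negative results that we know of concern particular subgroups. \textit{S. Krsti\'c} and \textit{J. McCool} proved that the Torelli group is not finitely presented in rank three \cite{KM}. \textit{M. Bestvina}, \textit{K.-U. Bux} and \textit{D. Margalit} proved that, for $n\geq3$, the Torelli subgroup of $\Out(F_n)$ has infinitely generated homology in degree $2n-4$ \cite{BBM}.

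Here we treat all commensurated subgroups at once, and we allow marked points. Let $\Gamma_{n,s}$ be the group of homotopy classes of self-homotopy equivalences of a rank $n$ graph relative to $s$ marked points. Forgetting the points in a set $J\subseteq\{1,\dots,s\}$ gives a map $\Gamma_{n,s}\to\Gamma_{n,s-|J|}$ with kernel $N_J\cong F_n^{J}$.

\begin{theoremn}
Let $G$ be a finite index subgroup of $\Gamma_{n,s}$, and let $H$ be a commensurated subgroup of infinite index in $G$ which is of type $\FP_{2n-3+s}$ over some field $k$. If $n\geq 4$ then $H$ is commensurable with $N_J$ for some $J\subseteq\{1,\dots,s\}$. Thus $H$ is finite in the case of $\Out(F_n)$, and it is finite or commensurable with $\Inn(F_n)$ in the case of $\Aut(F_n)$. For $n=3$ the conclusion holds in each of the following cases:
\begin{itemize}
\item[-] $G$ is the whole group $\Gamma_{3,s}$,
\item[-] the virtual cohomological dimension of $H$ over $k$ is different from $s+2$.
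\end{itemize}
\end{theoremn}

The statement fails for $\Aut(F_2)$, and we do not know whether the case left out in rank three occurs, see Remark \ref{low}. The Theorem is a topological counterpart, for graphs and on every finite cover, of the description of the fibrations of $\overline{M}_{g,n}$ by \textit{A. Gibney}, \textit{S. Keel} and \textit{I. Morrison} \cite[Corollary 0.10]{GKM}.

The proof has a homological part and an algebraic part. Put $\nu=2n-3+s$, and let $q$ be the virtual cohomological dimension of $H$ over $k$.

In the homological part we transport a locally finite $q$-cycle of $H$ along a coarsely embedded copy of $\Z^r$ in $G/H$. The result is a non-zero cycle of degree $q+r$, so $q+r\leq\nu$. This inequality is a form of the additivity of cohomological dimension. For normal subgroups additivity goes back to \textit{G. L. Fel'dman} and \textit{R. Bieri} \cite{Bi}. For commensurated subgroups it was developed by \textit{P. Kropholler} \cite{Kr} and, through coarse bundles, by \textit{A. Margolis} \cite{Mar1}, \cite{Mar2}. We give a direct construction because we need the cycle itself. When $q+r=\nu$ it is unique, and its support controls the elements of $G$ that move the copy of $\Z^r$ a bounded amount. Supports of top dimensional cycles are used in a similar way by \textit{M. Bestvina}, \textit{B. Kleiner} and \textit{M. Sageev} \cite{BKS}.

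The algebraic part starts from the consequence that $H$ meets every free abelian subgroup of rank $\nu$ in rank exactly $q$. If $q\leq\nu-2$, commutator computations show that $H$ singles out $q$ of the marked points, and the uniqueness of the cycle identifies $H$ with the corresponding kernel. The case $q=\nu-1$ is excluded by finding a non-zero homology class of degree $\nu$ in a subgroup of $H$.

As an application we determine the symmetries of $\Gamma_{n,s}$. The abstract commensurator of $\Out(F_n)$ was computed by \textit{B. Farb} and \textit{M. Handel} \cite{FH} and by \textit{C. Horbez} and \textit{R. D. Wade} \cite{HW}, and that of $\Aut(F_n)$ by \textit{M. R. Bridson} and \textit{R. D. Wade} \cite{BW}. Using their results we obtain
$$\Comm(\Gamma_{n,s})\cong\Aut(\Gamma_{n,s})\cong\Gamma_{n,s}\rtimes S_s$$
for all $n\geq3$ and $s\geq0$.

Section \ref{NP} fixes the notation and constructs the subgroups of $\Gamma_{n,s}$ that we use. Section \ref{coset} contains the homological part, which is valid in any group with a finite classifying space. The Theorem is proved in Section \ref{main}, and the commensurator is computed in Section \ref{aut}.

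\section{Notation and Preliminaries}\label{NP}

Throughout, $k$ is a field. Two subgroups of a group are \textit{commensurable} if their intersection has finite index in both.

\subsubsection*{Finiteness properties}
A group $H$ is of type $\FP_m$ over $k$ if the trivial $kH$-module $k$ has a projective resolution which is finitely generated in degrees at most $m$. This property depends only on the commensurability class of $H$. If moreover $\cd_kH\leq m$, then $H$ is of type $\FP$ over $k$: there is a resolution of length $q=\cd_kH$ by finitely generated projective modules. In that case
\begin{equation}\label{top}
H^q(H;kH)\neq0,\qquad \cd_k(H\rtimes\Z)=q+1
\end{equation}
for every semidirect product $H\rtimes\Z$. See \cite[Chapter VIII]{Br} and \cite[Theorem 5.5]{Bi}.

Suppose that $1\to N\to G\to Q\to1$ is exact and that $Y$, $Z$ are classifying complexes of $N$, $Q$. Then $G$ has a classifying complex with the same number of cells as $Y\times Z$ in each dimension \cite[Theorem 7.1.10]{Ge}.

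\subsubsection*{The coset graph}
A subgroup $H\leq G$ is \textit{commensurated} if $gHg^{-1}$ is commensurable with $H$ for all $g\in G$. Each double coset $HgH$ is then a finite union of left cosets of $H$, and also of right cosets. Consequently, if two subsets of $G$ lie in finitely many left cosets of $H$, so does their product.

Let $T$ be a finite symmetric generating set of $G$. We make $G/H$ into a graph by joining $gH$ to $gtH$ for all $g\in G$ and $t\in T$. This graph is connected and locally finite, and $G$ acts on it by automorphisms, transitively on the vertices; compare \cite{CM}. We write $d$ for its path metric.

\subsubsection*{The groups $\Gamma_{n,s}$}
Let $F=F_n$ with $n\geq3$, and write $\ad_f(y)=fyf^{-1}$. We use the model
$$\Gamma=\Gamma_{n,s}=\{(\Phi;\varphi_1,\dots,\varphi_s)\ :\ \Phi\in\Out(F),\ \varphi_j\in\Aut(F)\text{ represents }\Phi\}.$$
For $s\geq1$ this group is $F^{s-1}\rtimes\Aut(F)$, which agrees with the topological definition, see \cite[Section 1]{CHKV}. The symmetric group $S_s$ acts by permuting the $\varphi_j$.

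For $f\in F$ and $1\leq j\leq s$, let $f_j\in\Gamma$ be the element with $\varphi_j=\ad_f$ and all other entries trivial. These elements form a normal subgroup $N_j\cong F$. The product $N_J=\prod_{j\in J}N_j$ is the kernel of the map deleting the entries indexed by $J$, and $N_\emptyset=1$. We also have the diagonal homomorphism
$$\Delta:\Aut(F)\to\Gamma,\quad \varphi\mapsto([\varphi];\varphi,\dots,\varphi).$$

Let $\Gamma_{n,s}[3]$ be the kernel of the action on $H_1(F;\Z/3)$. The group $\Gamma_{n,0}[3]$ is torsion free, and it acts freely and cocompactly on the spine of Outer space, a contractible complex of dimension $2n-3$ \cite{CV}. Its extension $\Gamma_{n,s}[3]$ therefore has a finite classifying complex of dimension
$$\nu=2n-3+s,$$
which may be taken simplicial. In particular $\Gamma_{n,s}[3]$ is torsion free. For $H\leq\Gamma$ we put $\vcd_kH=\cd_k(H\cap\Gamma_{n,s}[3])$. This number is unchanged on passing to a finite index subgroup of $H$.

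\subsubsection*{Products of free groups}
Fix a basis $a,b,x_1,\dots,x_{n-2}$ of $F$, and let $D=\langle a,b\rangle$. We regard $\Aut(D)$ as the subgroup of $\Aut(F)$ which preserves $D$ and fixes the $x_l$. Consider the index sets
$$I_0=\{l^+,l^-\ :\ 1\leq l\leq n-2\},\qquad I=I_0\sqcup\{1,\dots,s\},\qquad |I|=\nu-1.$$
For $w\in D$ we have already defined $w_j$ when $1\leq j\leq s$. We set
$$w_{l^+}=\Delta(x_l\mapsto x_lw),\qquad w_{l^-}=\Delta(x_l\mapsto w^{-1}x_l),$$
where basis elements that are not mentioned are fixed. For each $i\in I$ the map $w\mapsto w_i$ is a homomorphism, whose image we call $D_i$. The groups $D_i$ commute with one another, and $\Delta(\theta)w_i\Delta(\theta)^{-1}=\theta(w)_i$ for $\theta\in\Aut(D)$. For $s\leq1$ the subgroups in the next lemma are well known, see \cite{HW}, \cite{BW}, \cite{Vi}.

\begin{Lemma}\label{emb}
If $\Lambda\leq\Aut(D)$ acts faithfully on the abelianization of $D$, then the resulting homomorphism $D^I\rtimes\Lambda\to\Gamma$ is injective.
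\end{Lemma}
\begin{proof}
The outer class of the image of an element is represented by an automorphism $\varphi$ which restricts to the $\Lambda$-coordinate $\theta$ on $D$ and sends $x_l$ to $u_l^{-1}x_lv_l$. Here $u_l,v_l\in D$ are the coordinates indexed by $l^-,l^+$. Suppose that the image is trivial. Then $\varphi$ is inner, so $\theta$ acts trivially on the abelianization and $\theta=1$. An inner automorphism fixing $a$ and $b$ is the identity, hence $u_l=v_l=1$. The entries $\varphi_1,\dots,\varphi_s$ of the image are now the conjugations by the remaining coordinates, which must be trivial too.
\end{proof}

\subsubsection*{Transvections}
Put
$$\tau=\Delta(b\mapsto ba),\qquad\bar\tau=\Delta(b\mapsto a^{-1}b),\qquad\tau'=\Delta(a\mapsto ab).$$
By a \textit{transvection} we mean a conjugate of $\tau$ in $\Gamma$. Permuting and inverting basis elements shows that $\bar\tau$, $\tau'$, and the $a_i$, $b_i$ with $i\in I_0$ are transvections. Exchanging $b$ and $x_l$ conjugates the pair $(\tau,\bar\tau)$ to the pair $(a_{l^+},a_{l^-})$.

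The elements $\tau$, $\bar\tau$ and $a_i$, $i\in I$, commute. Since $\tau\bar\tau\prod_{i\in I_0}a_i=\Delta(\ad_{a^{-1}})$, they satisfy
\begin{equation}\label{rel}
\tau\,\bar\tau\prod_{i\in I}a_i=1.
\end{equation}
The automorphism $b\mapsto ba$ fixes pointwise the rank two free group $E=\langle a,bab^{-1}\rangle$. Let $E_i\leq D_i$ be the image of $E$. By Lemma \ref{emb}, $\Gamma$ contains the direct product $\langle\tau\rangle\times\prod_{i\in I}E_i$.

\subsubsection*{Abstract commensurators}
The group $\Comm(\Gamma)$ consists of the isomorphisms between finite index subgroups of $\Gamma$, two of them being identified when they agree on a finite index subgroup. The next result will be used only in Section \ref{aut}.

\begin{Theorem}[\cite{FH}, \cite{HW}, \cite{BW}]\label{known}
For $n\geq3$ the maps $\Out(F_n)\to\Comm(\Out(F_n))$ and $\Aut(F_n)\to\Comm(\Aut(F_n))$ given by conjugation are isomorphisms.
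\end{Theorem}

\section{The coset graph of a commensurated subgroup}\label{coset}

In this section $G$ is any group acting freely and cocompactly on a contractible simplicial complex $K$ of dimension $\nu$. The subgroup $H\leq G$ is commensurated and of type $\FP$ over $k$, and $q=\cd_kH$.

Fix a vertex $o$ of $K$, and give the $1$-skeleton its path metric. For a coset $x\in G/H$, let $K_R(x)$ be the subcomplex spanned by the vertices at distance at most $R$ from the set $xo$. Note that $gK_R(x)=K_R(gx)$.

\begin{Lemma}\label{near}
The following hold for all $x,y\in G/H$.
\begin{itemize}
\item[(a)] Given $R$ and $C$ there is $R'$ such that $d(x,y)\leq C$ implies $K_R(x)\subseteq K_{R'}(y)$.
\item[(b)] Given $R$ there is $C$ such that $K_R(x)\cap K_R(y)\neq\emptyset$ implies $d(x,y)\leq C$.
\end{itemize}
The constants $R'$ in (a) and $C$ in (b) do not depend on $x,y$.
\end{Lemma}
\begin{proof}
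In (a) we may take $y=H$, and then there are finitely many possibilities for $x=gH$. Write $HgH=Ht_1\cup\dots\cup Ht_m$. Every point of $gHo$ is as close to $Ho$ as one of the points $t_io$ is to $o$. In (b) there are $g\in x$ and $g'\in y$ with $go$ and $g'o$ at distance at most $2R$. This leaves finitely many possibilities for $g^{-1}g'$.
\end{proof}

By a \textit{chain} we mean a possibly infinite $k$-linear combination of oriented simplices. Boundaries are defined since $K$ is locally finite, and we denote the resulting homology by $H_*^{\mathrm{lf}}$. Set
$$\cH_j=\varinjlim_R H_j^{\mathrm{lf}}(K_R(H)).$$
By Lemma \ref{near}(a) we get the same limit from any other coset. So $G$ acts on $\cH_j$, and a cycle contained in some $K_R(x)$ has a class in $\cH_j$. The following lemma is a standard comparison of resolutions, in the spirit of \cite{KK}.

\begin{Lemma}\label{stab}
We have $\cH_q\neq0$, and $\cH_j=0$ for $j>q$. Furthermore:
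\begin{itemize}
\item[(a)] there is $R_0$ such that, for every $x\in G/H$, every class in $\cH_q$ is represented by a cycle in $K_{R_0}(x)$;
\item[(b)] given $R$ there is $R'$ such that, for every $x\in G/H$, every cycle in $K_R(x)$ with class zero bounds a chain in $K_{R'}(x)$.
\end{itemize}
\end{Lemma}
\begin{proof}
By translation it is enough to consider $x=H$. Let $C(R)$ be the complex of finite chains of $K_R(H)$. It is a bounded complex of finitely generated free $kH$-modules, and the union $C(\infty)$ of these complexes is a free resolution of $k$. Let $P$ be a resolution of length $q$ by finitely generated projective $kH$-modules. Choose $kH$-linear homotopy inverse chain maps $u:P\to C(\infty)$ and $v:C(\infty)\to P$, and a $kH$-linear homotopy $h$ between $uv$ and the identity. By finite generation $u(P)\subseteq C(R_0)$ for some $R_0$, and for each $R\geq R_0$ there is $R'\geq R$ with $h(C(R))\subseteq C(R')$.

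Let $\widehat{kH}$ be the right $kH$-module of all formal sums of elements of $H$. Then $\widehat{kH}\otimes_{kH}C(R)$ is the complex of all chains of $K_R(H)$. Put $V_j=H_j(\widehat{kH}\otimes_{kH}P)$. For $R\geq R_0$ we obtain maps
$$V_j\xrightarrow{\ u\ }H_j^{\mathrm{lf}}(K_R(H))\xrightarrow{\ v\ }V_j$$
which are compatible with increasing $R$. The composition $vu$ is the identity, and the inclusion $K_R(H)\subseteq K_{R'}(H)$ induces $uv$. Hence $v$ identifies $\cH_j$ with $V_j$, and (a) and (b) follow.

The module $\widehat{kH}$ is the $k$-dual of $kH$, and $P$ is finitely generated and projective. So $V_j$ is the $k$-dual of $H^j(H;kH)$, and the first assertion follows from (\ref{top}).
\end{proof}

\begin{Definition}
A \textit{flat of rank $r$} is a Lipschitz map $\phi:\Z^r\to G/H$ such that for every $C$ there is $C'$ for which $d(\phi(p),\phi(p'))\leq C$ implies $|p-p'|\leq C'$.
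\end{Definition}

A bi-infinite geodesic is a flat of rank one. If $A\leq G$ is free abelian of rank $r$ and $A\cap H=1$, then $\alpha\mapsto\alpha H$ is a flat of rank $r$, because this map is injective and equivariant and balls in $G/H$ are finite.

Fix a flat $\phi$. Divide $\R^r$ into unit cubes in the usual way, and for each cube $\sigma$, of any dimension, choose an orientation and a vertex $p_\sigma$.

\begin{Definition}
A \textit{system} over $\phi$ of class $z\in\cH_q$ and radius $R$ assigns to each cube $\sigma$ a chain $c(\sigma)$ of degree $q+\dim\sigma$ in $K_R(\phi(p_\sigma))$, in such a way that
\begin{itemize}
\item[-] $c(p)$ is a cycle of class $z$ for every vertex $p$,
\item[-] $\partial c(\sigma)=c(\partial\sigma)$ if $\dim\sigma>0$, where $c$ is extended linearly.
\end{itemize}
\end{Definition}

By Lemma \ref{near}(b), a simplex of $K$ lies in $K_R(\phi(p))$ for only finitely many $p$. So $c$ extends to infinite cubical chains and commutes with $\partial$. For $0\leq j\leq r$ let $\xi_j$ be the fundamental cycle of $\R^j\times\{0\}\subseteq\R^r$.

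\begin{Lemma}\label{system}
Let $\phi$ be a flat of rank $r$.
\begin{itemize}
\item[(a)] There is $R_1$ such that every $z\in\cH_q$ is the class of a system of radius $R_1$.
\item[(b)] If $c,c'$ are systems of the same class, of any radii, then $c(\xi_r)-c'(\xi_r)$ bounds a chain in $K$.
\item[(c)] If $c$ is a system of non-zero class, then $c(\xi_r)\neq0$.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) Define $c$ on vertices by Lemma \ref{stab}(a), and proceed by induction on $\dim\sigma$. The chain $c(\partial\sigma)$ is a cycle. By Lemma \ref{near}(a) it lies in $K_R(\phi(p_\sigma))$ for some $R$ independent of $\sigma$ and $z$. Its class is $z-z=0$ if $\sigma$ is an edge. If $\dim\sigma\geq2$ its degree exceeds $q$, so its class is again zero. Lemma \ref{stab}(b) provides $c(\sigma)$ with a uniform radius.

(b) In the same way we construct chains $\beta(\sigma)$ of degree $q+\dim\sigma+1$ in $K_R(\phi(p_\sigma))$, with $R$ independent of $\sigma$, such that
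$$\partial\beta(\sigma)=c(\sigma)-c'(\sigma)-\beta(\partial\sigma).$$
Indeed the right hand side is a cycle by induction. Its class is zero by hypothesis when $\sigma$ is a vertex, and for degree reasons otherwise. Summing over the $r$-cubes gives $\partial\beta(\xi_r)=c(\xi_r)-c'(\xi_r)$.

(c) Say that a chain is \textit{near} a set $\Omega\subseteq\Z^r$ if it lies in $\bigcup_{p\in\Omega}K_R(\phi(p))$ for some $R$. We show by induction on $j$ that $c(\xi_j)$ bounds no chain near $\Z^j$. For $j=0$ this says that the class of $c$ is not zero.

Let $j\geq1$, and suppose that $c(\xi_j)=\partial\beta$ with $\beta$ near $\Z^j$. Let $\Omega^+,\Omega^-$ be the two closed halves of $\Z^j$ bounded by $\Z^{j-1}$. Split $\xi_j=\xi_j^++\xi_j^-$ accordingly, and write $\beta=\beta^++\beta^-$ with $\beta^\pm$ near $\Omega^\pm$. The chain
$$\eta=c(\xi_j^+)-\partial\beta^+=\partial\beta^--c(\xi_j^-)$$
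is near both $\Omega^+$ and $\Omega^-$. So there is $R$ such that each simplex of $\eta$ lies in $K_R(\phi(p))\cap K_R(\phi(p'))$ for some $p\in\Omega^+$ and $p'\in\Omega^-$. By Lemma \ref{near}(b) and the definition of a flat, $|p-p'|$ is uniformly bounded. Hence $p$ is at bounded distance from $\Z^{j-1}$, and $\eta$ is near $\Z^{j-1}$ by Lemma \ref{near}(a). But $\partial\eta=\pm c(\xi_{j-1})$, which contradicts the induction hypothesis.
\end{proof}

\begin{Proposition}\label{dim}
If $G/H$ contains a flat of rank $r$, then $q+r\leq\nu$. In particular:
\begin{itemize}
\item[-] if $H$ has infinite index in $G$ then $q\leq\nu-1$,
\item[-] if $A\leq G$ is free abelian of rank $\nu$ then $A\cap H$ has rank $q$.
\end{itemize}
\end{Proposition}
\begin{proof}
Since $\cH_q\neq0$, Lemma \ref{system} gives a non-zero chain of degree $q+r$ in $K$. This proves the inequality. An infinite, connected, locally finite, vertex transitive graph contains a bi-infinite geodesic, which gives the first consequence. For the second, $A$ has a subgroup of rank $\nu-\rk(A\cap H)$ meeting $H$ trivially, so $q\leq\rk(A\cap H)$. Conversely $\rk(A\cap H)=\cd_k(A\cap H)\leq q$.
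\end{proof}

We now turn to the case of equality. For a non-empty subset $Y\subseteq G/H$ put
$$B(Y)=\Big\{g\in G\ :\ \sup_{y\in Y}d(gy,y)<\infty\Big\}.$$
This is a subgroup of $G$, and it does not change if $Y$ is replaced by a set at finite Hausdorff distance. If $Y=AH/H$ for a subgroup $A$, then $B(Y)$ contains the centralizer of $A$ in $G$.

\begin{Proposition}\label{rigid}
Let $A\leq G$ be free abelian of rank $\nu-q$ with $A\cap H=1$, and let $B=B(AH/H)$. Then $A$ has finitely many orbits on $BH/H$.
\end{Proposition}
\begin{proof}
Let $\phi$ be the flat given by $A$, and let $r=\nu-q$. The complex $K$ has no simplices of dimension $\nu+1$. So, by Lemma \ref{system}(b), the cycle $c(\xi_r)$ depends only on the class $z$ of the system $c$. Call this cycle $\Theta(z)$. By Lemma \ref{system}(a) all the cycles $\Theta(z)$ lie in $\bigcup_{\alpha\in A}K_{R_1}(\alpha H)$.

Let $g\in B$, and let $c$ be a system of class $z$. By Lemma \ref{near}(a), $\sigma\mapsto g\,c(\sigma)$ is again a system over $\phi$, of class $gz$ and of some radius depending on $g$. Therefore $g\Theta(z)=\Theta(gz)$.

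Fix $z\neq0$. By Lemma \ref{system}(c) some simplex $\epsilon$ occurs in $\Theta(z)$. Choose $R\geq R_1$ with $\epsilon\subseteq K_R(H)$. For every $g\in B$ the simplex $g\epsilon$ occurs in $\Theta(gz)$, so it lies in $K_R(gH)\cap K_R(\alpha H)$ for some $\alpha\in A$. By Lemma \ref{near}(b), $\alpha^{-1}gH$ belongs to a ball of $G/H$ which does not depend on $g$. This ball is finite.
\end{proof}

The last lemma of this section turns such a bound into homology. Its proof is the usual F\o lner count, as in \cite{CG}.

\begin{Lemma}\label{growth}
Let $A\leq L\leq G$, where $A$ is finitely generated abelian and has finitely many orbits on $LH/H$. Let $\Pi\leq L$ be a subgroup with a finite classifying complex of dimension $m\geq1$ having more $m$-cells than $(m-1)$-cells. Then $H_m(\Pi\cap H;k)\neq0$.
\end{Lemma}
\begin{proof}
The group $H_0=L\cap H$ is commensurated in $L$, and $L=ASH_0$ for a finite set $S\subseteq L$ containing $1$. Let $T\subseteq L$ be finite. Then $SH_0T$ lies in finitely many left cosets of $H_0$, so $SH_0T\subseteq A_0SH_0$ for a finite set $A_0\subseteq A$. By induction $T^p\subseteq A_0^pSH_0$ for all $p\geq1$. As $A$ is abelian, the number $\gamma_p$ of left cosets of $H_0$ meeting $T^p$ is bounded by a polynomial in $p$.

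Let $c_m>c_{m-1}$ be the numbers of cells of the classifying complex in the top two dimensions, and lift each cell to the universal cover. Take $T\subseteq\Pi$ finite, symmetric and so large that the boundaries of the lifted $m$-cells involve only $T$-translates of the lifted $(m-1)$-cells. Since $T^p$ is symmetric, it meets exactly $\gamma_p$ right cosets of $\Pi\cap H$.

Consider the cover with fundamental group $\Pi\cap H$. In its cellular chain complex over $k$, the $T^p$-translates of the lifted $m$-cells span a space of dimension $c_m\gamma_p$. The boundary operator maps this space into one of dimension $c_{m-1}\gamma_{p+1}$. If the boundary operator were injective in degree $m$, then $\gamma_p$ would grow exponentially. So there is a non-zero finite $m$-cycle, and it is not a boundary because the cover has dimension $m$.
\end{proof}

\section{Commensurated subgroups of $\Gamma_{n,s}$}\label{main}

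Let $\Gamma=\Gamma_{n,s}$ with $n\geq3$. Until Theorem \ref{thm} we keep the following assumptions.
\begin{itemize}
\item[-] $G\leq\Gamma_{n,s}[3]$ is a normal subgroup of finite index of $\Gamma$, and $e\geq2$ is an integer such that $\gamma^e\in G$ for all $\gamma\in\Gamma$.
\item[-] $H$ is a commensurated subgroup of $G$, of type $\FP$ over $k$, and $q=\cd_kH$.
\end{itemize}
Section \ref{coset} applies to $G$ and $H$. As $G$ is normal, every conjugate of $H$ in $\Gamma$ satisfies the same assumptions with the same $q$, although it need not be commensurable with $H$.

Call an element of $\Gamma$ \textit{elliptic} if it has a non-zero power in $H$. A product of commuting elliptic elements is elliptic. We define
$$J=J(H)=\{i\in I\ :\ H\cap E_i\neq1\}.$$

\begin{Lemma}\label{comm}
Let $L$ be any commensurated subgroup of $G$, and let $v=\tau^t\prod_{i\in I}v^{(i)}$ be an element of $L$ with $v^{(i)}\in E_i$.
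\begin{itemize}
\item[(a)] If $v^{(i)}\neq1$, then $L\cap E_i$ is non-abelian.
\item[(b)] If $t\neq0$, then $L$ contains a free abelian group of rank $\nu-1$.
\end{itemize}
\end{Lemma}
\begin{proof}
For each $g\in G$ there is $p\geq1$ with $g^{-1}v^pg\in L$, and then $g^{-1}v^pgv^{-p}\in L$.

(a) Take $g=u^e$, where $u\in E_i$ does not commute with $v^{(i)}$. The commutator above is $y=u^{-e}(v^{(i)})^pu^e(v^{(i)})^{-p}$. It is a non-trivial element of $L\cap E_i$, since $E_i$ is free. Now let $u'\in E_i$ not commute with $y$. Some non-trivial power of $(u')^{-e}y(u')^e$ lies in $L$. It does not commute with $y$, because maximal cyclic subgroups of a free group are malnormal.

(b) Take $g=b_i^e$. The commutator lies in $D_i\cong D$, and its exponent sum in $a$ is $etp\neq0$. So $L$ meets each of the $\nu-1$ factors of $\prod_{i\in I}D_i$ non-trivially.
\end{proof}

Consider the subgroup
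$$A=\langle\tau^e,\ a_i^e\ (i\in I)\rangle\leq G,$$
which is free abelian of rank $\nu$.

\begin{Lemma}\label{J}
The following hold.
\begin{itemize}
\item[(a)] If $\tau$ is elliptic, then $|J|=q-1$.
\item[(b)] If $q\leq\nu-2$, then $|J|=q$ and $A\cap H\subseteq\langle a_i^e\ (i\in J)\rangle$. Moreover $J\subseteq\{1,\dots,s\}$.
\end{itemize}
In both cases $a_i$ is elliptic if and only if $i\in J$.
\end{Lemma}
\begin{proof}
If $a_i$ is elliptic then $i\in J$ by definition. The group $A\cap H$ has rank $q$ by Proposition \ref{dim}, and by Lemma \ref{comm}(a) it is contained in $A_J=\langle\tau^e,\ a_i^e\ (i\in J)\rangle$. Choose a non-trivial element of $H\cap E_i$ for each $i\in J$. These elements generate a copy of $\Z^{|J|}$ in $H$, so $q\geq|J|$.

(a) Adding a power of $\tau$ to this copy gives $q\geq|J|+1=\rk A_J$. Hence $q=|J|+1$ and $A\cap H$ has finite index in $A_J$. In particular the $a_i$ with $i\in J$ are elliptic.

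(b) Now $H$ contains no copy of $\Z^{\nu-1}$. By Lemma \ref{comm}(b), $A\cap H$ lies in $\langle a_i^e\ (i\in J)\rangle$. Hence $q=|J|$ and the $a_i$ with $i\in J$ are elliptic, while $\tau$ is not. Applying the last assertion to the conjugates of $H$, we see that no transvection is elliptic. The $a_i$ with $i\in I_0$ are transvections, so $J\cap I_0=\emptyset$.
\end{proof}

For $\Out(F_n)$, part (b) already shows that $q\leq\nu-2$ forces $H=1$. With marked points we still have to identify $H$.

\begin{Proposition}\label{codim2}
If $q\leq\nu-2$, then $H$ is commensurable with $N_J$.
\end{Proposition}
\begin{proof}
Let $A'=\langle\tau^e,\ a_i^e\ (i\notin J)\rangle$. By Lemma \ref{J}(b) it has rank $\nu-q$ and meets $H$ trivially. Put $B=B(A'H/H)$. Fix $j\in J$, and let $M=N_j\cap G$, a normal subgroup of $G$.

\smallskip
\textit{Step 1: all the conjugates of $a_j$ in $N_j$ are elliptic.} Let $g\in N_j$. By Lemma \ref{J}, the set $J(g^{-1}Hg)$ has $q$ elements and consists of those $i\in\{1,\dots,s\}$ for which $ga_ig^{-1}$ has a non-zero power in $H$. For $i\neq j$ in this range $g$ commutes with $a_i$. So $J(g^{-1}Hg)$ and $J$ agree outside $j$. They have the same cardinality, hence both contain $j$.

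\smallskip
\textit{Step 2: $M\subseteq B$.} In this step we identify $N_j$ with $F$. Let $f\in M$, and write $f=y_1\cdots y_m$, where each $y_h$ is a basis element or the inverse of one. Conjugation by an element $\alpha\in A'$ multiplies each letter on the left and on the right by powers of $a^e$. Setting $g_h=y_1\cdots y_h$ and $g_0=1$, we get
$$\alpha^{-1}f\alpha\in Z_0Z_1\cdots Z_m\,f,\qquad Z_h=g_h\langle a^e\rangle g_h^{-1}.$$
Each $Z_h$ is contained in $G$, and by Step 1 it lies in finitely many left cosets of $H$. The same is then true of $Z_0\cdots Z_mf$, and this set does not depend on $\alpha$. So $d(f\alpha H,\alpha H)=d(\alpha^{-1}f\alpha H,H)$ is bounded, that is $f\in B$.

\smallskip
\textit{Step 3: $H\cap M$ has finite index in $M$.} The group $L=MH$ is commensurated in $G$, and $L/H\subseteq BH/H$ by Step 2. If two points of $L/H$ differ by an element of $A'$, that element belongs to $A''=A'\cap L$. By Proposition \ref{rigid}, $A''$ therefore has finitely many orbits on $L/H$. It is enough to show that $A''=1$.

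Suppose that $1\neq v\in A''$. There are two possibilities.
\begin{itemize}
\item[-] The element $v$ involves some $a_i$ with $i\notin J$. Then $L\cap E_i$ is non-abelian by Lemma \ref{comm}(a), while $H\cap E_i=1$.
\item[-] The element $v$ is a power of $\tau$. Write $\tau=\gamma a_i\gamma^{-1}$ with $i\in I_0$ and $\gamma\in\Gamma$. Lemma \ref{comm}(a), applied to $\gamma^{-1}L\gamma$, shows that $L\cap\gamma E_i\gamma^{-1}$ is non-abelian. Lemma \ref{J}(b), applied to $\gamma^{-1}H\gamma$, shows that $H\cap\gamma E_i\gamma^{-1}=1$.
\end{itemize}
Either way $L$ contains a free group $\Pi$ of rank two with $\Pi\cap H=1$. A rose with two petals is a classifying complex for $\Pi$, so Lemma \ref{growth} gives $H_1(\Pi\cap H;k)\neq0$. This is absurd.

\smallskip
\textit{Step 4: conclusion.} By Step 3, applied to every $j\in J$, the group $N=H\cap N_J$ has finite index in $N_J$. So $N$ is of type $\FP$ over $k$, with $\cd_kN=|J|=q$. The quotient $H/N$ embeds in the torsion free group $\Gamma_{n,s-|J|}[3]$. If it were non-trivial, $H$ would contain a semidirect product $N\rtimes\Z$, which has dimension $q+1$ by (\ref{top}). Hence $H=N$.
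\end{proof}

It remains to deal with codimension one. This is the only place where rank three behaves differently.

\begin{Proposition}\label{codim1}
Suppose that $n\geq4$, or that $H$ is commensurated in the whole of $\Gamma$. Then $q\neq\nu-1$.
\end{Proposition}
\begin{proof}
Assume that $q=\nu-1$.

\smallskip
\textit{Step 1: no transvection is elliptic.} If $\tau$ is elliptic, then $|J|=\nu-2=|I|-1$ by Lemma \ref{J}(a), so exactly one of the $a_i$ is not elliptic. By (\ref{rel}), $\bar\tau$ is then not elliptic. The same reasoning applies to every conjugate of $H$. Hence no conjugate of the pair $(\tau,\bar\tau)$ consists of two elliptic elements.

Now suppose that $\tau$ is elliptic. Each of the $n-2$ pairs $(a_{l^+},a_{l^-})$ contains an element which is not elliptic, whereas only one $a_i$ fails to be elliptic. This is impossible for $n\geq4$. If $H$ is commensurated in $\Gamma$, then being elliptic is invariant under conjugation in $\Gamma$, so $\bar\tau$ is elliptic, which is again impossible. Thus $\tau$ is not elliptic. Since the hypotheses hold for all conjugates of $H$, no transvection is elliptic.

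\smallskip
\textit{Step 2: commuting transvections have parallel orbits.} For a transvection $\mu$ let $Y_\mu=\langle\mu^e\rangle H/H$. Let $\mu_1,\mu_2$ be commuting transvections. By Proposition \ref{dim} there is no flat of rank two, so $\mu_2^{-ep_2}\mu_1^{ep_1}\in H$ for some $(p_1,p_2)\neq(0,0)$. By Step 1 both $p_1$ and $p_2$ are non-zero. Then $\mu_1^{ep_1t}H=\mu_2^{ep_2t}H$ for all $t\in\Z$. So $Y_{\mu_1}$ and $Y_{\mu_2}$ are at finite Hausdorff distance, and $B(Y_{\mu_1})=B(Y_{\mu_2})$.

Put $B=B(Y_\tau)$. Consecutive terms in the sequence of transvections
$$a_{1^-},\quad\tau,\quad a_{1^+},\quad b_{1^-},\quad\tau'$$
commute, so $B$ contains the centralizer in $G$ of each of them. Every $D_i$ commutes with $a_{1^+}$ or with $a_{1^-}$. Therefore $B$ contains $\tau^e$, $(\tau')^e$, and $D_i\cap G$ for all $i\in I$.

\smallskip
\textit{Step 3: a homology class of degree $\nu$.} Since $e\geq2$, the matrices $\left(\begin{smallmatrix}1&e\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\e&1\end{smallmatrix}\right)$ freely generate a free group. So the automorphisms $b\mapsto ba^e$ and $a\mapsto ab^e$ generate a free subgroup of rank two of $\Aut(D)$, which acts faithfully on the abelianization. Let $\Lambda$ be a subgroup of it of finite rank $r_0>\nu$. Choose a characteristic subgroup $D'\leq D$ of finite index and of rank $r_1>\nu$ whose image in each $D_i$ lies in $G$. By Lemma \ref{emb} and Step 2, $B$ contains a subgroup
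$$\Pi\cong(D')^I\rtimes\Lambda.$$
This group has a classifying complex of dimension $\nu$ whose numbers of cells $c_m$ are the coefficients of $(1+r_0t)(1+r_1t)^{\nu-1}$. Thus
$$\frac{c_{\nu-1}}{c_\nu}=\frac1{r_0}+\frac{\nu-1}{r_1}<1.$$
The group $\langle\tau^e\rangle$ has rank $\nu-q$ and meets $H$ trivially, so by Proposition \ref{rigid} it has finitely many orbits on $BH/H$. Lemma \ref{growth}, with $L=B$, gives $H_\nu(\Pi\cap H;k)\neq0$. This contradicts $\cd_kH=\nu-1$.
\end{proof}

We now drop the standing assumptions and prove the Theorem of the Introduction.

\begin{Theorem}\label{thm}
Let $n\geq3$, $s\geq0$ and $\nu=2n-3+s$. Let $G_0$ be a finite index subgroup of $\Gamma_{n,s}$, and let $H_0$ be a commensurated subgroup of infinite index in $G_0$, of type $\FP_\nu$ over a field $k$. Assume that $n\geq4$, or that $G_0=\Gamma_{n,s}$, or that $\vcd_kH_0\neq\nu-1$. Then $H_0$ is commensurable with $N_J$ for some $J\subseteq\{1,\dots,s\}$, and $|J|=\vcd_kH_0$.
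\end{Theorem}
\begin{proof}
Choose a normal subgroup $G$ of finite index in $\Gamma_{n,s}$ contained in $G_0\cap\Gamma_{n,s}[3]$, and put $H=H_0\cap G$. Then $H$ is commensurated in $G_0$, and in particular in $G$. It is of type $\FP_\nu$ and has $\cd_kH\leq\nu$, so it is of type $\FP$ over $k$. Its dimension is $q=\vcd_kH_0$. Proposition \ref{dim} gives $q\leq\nu-1$. The value $\nu-1$ is excluded by hypothesis or by Proposition \ref{codim1}. The result follows from Proposition \ref{codim2} and Lemma \ref{J}(b).
\end{proof}

\begin{Corollary}\label{out}
Let $n\geq3$.
\begin{itemize}
\item[(a)] A commensurated subgroup of $\Out(F_n)$ of type $\FP_{2n-3}$ over some field is finite or has finite index.
\item[(b)] No finite index subgroup of $\Out(F_n)$ has a non-trivial finitely generated free commensurated subgroup.
\item[(c)] Let $n\geq4$, and let $G\leq\Out(F_n)$ be torsion free of finite index. If a $K(G,1)$ is the total space of a fibration whose base and fiber are finite connected aspherical complexes, then the base or the fiber is contractible.
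\end{itemize}
\end{Corollary}
\begin{proof}
Parts (a) and (b) are the case $s=0$ of Theorem \ref{thm}. For (b) note that a non-trivial free group has dimension $1<\nu-1$. In (c) the fundamental group of the fiber is a normal subgroup of $G$ of type $\FP$, and the quotient is the fundamental group of the base. By Theorem \ref{thm} one of the two is finite. A finite aspherical complex with finite fundamental group is contractible.
\end{proof}

\begin{Remark}\label{low}
The statement of Theorem \ref{thm} for finite index subgroups does not extend to $n=2$. The group $\Aut(F_2)$ has a finite index subgroup isomorphic to one of the mapping class group of the sphere with five punctures, see \cite[Theorem E]{BW}. Forgetting a puncture gives five pairwise incommensurable finitely generated free normal subgroups in a finite index subgroup, all of codimension one.

For $n=3$ our argument leaves open one case: that of a subgroup with $\vcd_kH=\nu-1$ which is commensurated only by a proper finite index subgroup of $\Gamma_{3,s}$. We also make no claim that the degree $\nu$ in the finiteness hypothesis is the smallest possible.
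\end{Remark}

\section{Automorphisms of $\Gamma_{n,s}$}\label{aut}

Once the fibrations are classified, a symmetry has to permute the forgetful maps, and it can be studied on their targets. This method was used by \textit{A. Bruno} and \textit{M. Mella} for $\overline{M}_{0,n}$ \cite{BM} and by \textit{A. Massarenti} for $\overline{M}_{g,n}$ \cite{Mas}. In our setting it extends Theorem \ref{known} to any number of marked points.

\begin{Theorem}\label{commens}
For all $n\geq3$ and $s\geq0$ the natural map
$$\Gamma_{n,s}\rtimes S_s\to\Comm(\Gamma_{n,s})$$
is an isomorphism.
\end{Theorem}
\begin{proof}
By Theorem \ref{known} we may assume $s\geq2$. Let $\psi:G_1\to G_2$ be an isomorphism between finite index subgroups. After restricting $\psi$ we may assume that both are contained in $\Gamma_{n,s}[3]$.

For each $j$, the group $\psi(N_j\cap G_1)$ is a non-trivial finitely generated free normal subgroup of $G_2$. Its dimension is $1<\nu-1$, so by Theorem \ref{thm} it is commensurable with $N_{\pi(j)}$ for some index $\pi(j)$. The $N_j$ are pairwise incommensurable, so $\pi$ is a permutation. Composing $\psi$ with an element of $S_s$, we reduce to the case where $\pi$ is the identity.

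For every $J$ the group $\psi(N_J\cap G_1)$ is now commensurable with $N_J$. Its image in the torsion free group $\Gamma_{n,s-|J|}[3]$ is finite, hence trivial. The same holds for $\psi^{-1}$, so
$$\psi(N_J\cap G_1)=N_J\cap G_2.$$
Take $J=\{1,\dots,s\}\setminus\{j\}$. Through the projection to the entry $\varphi_j$, the map $\psi$ induces an isomorphism between finite index subgroups of $\Aut(F)$. By Theorem \ref{known} it agrees on a finite index subgroup with conjugation by some $\alpha_j\in\Aut(F)$.

Take $J=\{1,\dots,s\}$. Then $\psi$ induces an element of $\Comm(\Out(F))$, and this element is conjugation by $[\alpha_j]$ for every $j$. By the injectivity in Theorem \ref{known}, all the $\alpha_j$ have the same outer class $\Phi$. So $\alpha=(\Phi;\alpha_1,\dots,\alpha_s)$ belongs to $\Gamma_{n,s}$, and $\psi$ agrees with conjugation by $\alpha$ on a finite index subgroup. This proves surjectivity.

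Suppose that an element of $\Gamma_{n,s}\rtimes S_s$ acts trivially on a finite index subgroup. It preserves the commensurability class of each $N_j$, so it lies in $\Gamma_{n,s}$. Each of its entries $\varphi_j$ centralizes a finite index subgroup of $\Aut(F)$, and is therefore trivial by Theorem \ref{known}.
\end{proof}

\begin{Corollary}
For all $n\geq3$ and $s\geq0$ we have $\Aut(\Gamma_{n,s})\cong\Gamma_{n,s}\rtimes S_s$ and $\Out(\Gamma_{n,s})\cong S_s$.
\end{Corollary}
\begin{proof}
The isomorphism of Theorem \ref{commens} factors through $\Aut(\Gamma_{n,s})$. So it is enough to show that an automorphism $\psi$ which is the identity on a finite index normal subgroup $G$ is trivial. For $\gamma\in\Gamma_{n,s}$ and $g\in G$ we have $\psi(\gamma)g\psi(\gamma)^{-1}=\gamma g\gamma^{-1}$. Thus $\gamma^{-1}\psi(\gamma)$ centralizes $G$, and it is trivial by Theorem \ref{commens}.
\end{proof}

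\end{document}
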